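# Holographic complexity under a smooth global quench

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the CA, CA-2 and CV-2 proposals for holographic complexity after a global quench described by a smooth solution of Einstein-scalar gravity, with no thin shell. In any dimension, each growth rate reduces exactly to data on the two null boundaries of the Wheeler-DeWitt patch. If the source is switched off and the potential obeys a superpotential inequality, the CA-2 and CV-2 rates are bounded by explicit multiples of the energy $M$ at all later times. For an operator of dimension two in AdS$_4$, we solve a fast quench of arbitrary profile down to the singularity and find the three early time rates in closed form. In this case the upper bounds, $M/\pi$ for CA-2 and $9M/\pi$ for CV-2, are optimal, while the CA rate divided by $M$ is unbounded below. The early time logarithms of the thin-shell model turn out to be subleading, and the coefficient of the CA logarithm changes from $1/2$ to $1/4+1/\pi^2$.

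## 1 Introduction

Holography relates the growth of a black hole interior to the growth of the complexity of the boundary state. Several proposed duals of complexity are defined on the Wheeler-DeWitt (WDW) patch. With $\hbar$ and the AdS radius set to one, and with $d$ boundary dimensions, the "Complexity=Action" (CA) proposal [2] is

$$\mathcal C_A=\frac{S_{\rm grav}}{\pi}. \tag{1.1}$$

The "Complexity=Volume 2.0" (CV-2) proposal [3] and the "Complexity=Action 2.0" (CA-2) proposal [4] are

$$\mathcal C_{V2}=\frac{d(d-1)}{16\pi^2G}\int_{\rm WDW}\sqrt{-g}\,,\qquad \mathcal C_{A2}=-\frac{1}{16\pi^2G}\int_{\rm WDW}\sqrt{-g}\,V_\Lambda\,, \tag{1.2}$$

where $V_\Lambda$ is the part of the scalar potential proportional to the cosmological constant. One motivation for the last two was the Lloyd bound $\dot{\mathcal C}\le 2M/\pi$ [2,5].

Global quenches were first studied with thin null shells [6,7]. Fan and Guo [1] extended this work to hairy black holes and compared the three proposals. For a scalar with $m^2=-2$ in AdS$_4$, they found that at early times $\mathcal C_A$ increases logarithmically, $\mathcal C_{V2}$ decreases logarithmically and $\mathcal C_{A2}$ grows linearly. They suggested this as a way to tell the proposals apart. Their geometry joins two static solutions, and the scalar jumps across the shell.

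Less is known for smooth solutions. Moosa [8] found that the CA rate is UV divergent while a relevant coupling varies. Bernamonti et al. [9] reduced the change of $\mathcal C_A$ to null boundary integrals at second order in a scalar amplitude. Frey, Grehan and Srivastava [10] computed $\mathcal C_A$ numerically before a horizon forms. Engelhardt and Folkestad [11] bounded the growth rate in dynamical spacetimes, but for the maximal volume proposal. The general bounds known to us for the WDW proposals concern stationary black holes [12].

In this paper, we remove the thin shell and obtain three results.

- The growth rates obey the exact laws (3.8) and (3.9), for any dimension, amplitude and quench profile.
- The CA-2 and CV-2 rates obey the bounds (3.15) at all times after the source is switched off. Tachyonic scalars are included.
- For the class of potentials used in the early time analysis of [1], the rates after a fast quench are given by (4.9). This corrects the result of [1] and shows that our upper bounds are optimal.

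Section 2 sets up the model. Section 3 derives the exact laws and the bounds, section 4 treats early times, and section 5 discusses the results. The appendices construct the fast quench solution and control the errors.

## 2 The model and the action

We consider

$$\mathcal L=R-\tfrac12(\partial\phi)^2-V(\phi),\qquad V=-d(d-1)+U(\phi),\qquad U=\tfrac12m^2\phi^2+\cdots, \tag{2.1}$$

with $m^2=\Delta(\Delta-d)$ and $\Delta>d/2$. The metric is

$$ds^2=-h\,dv^2+2w\,dv\,dr+r^2d\Omega^2_{d-1,k}\,, \tag{2.2}$$

where $h,w,\phi$ depend on $(v,r)$ and $w\to1$ at infinity. We take $k=0$, or $k=1$ with $d\ge3$. Our units are $\omega_{d-1}/16\pi G=1$, where $\omega_{d-1}$ is the volume of the transverse space. Define

$$f=h/w^2,\qquad Q=r^{d-2}wf,\qquad \psi=r\phi'.$$

Primes and dots on bulk fields denote $\partial_r$ and $\partial_v$. The equations of motion are

$$\frac{rw'}{w}=\frac{\psi^2}{2(d-1)}\,, \tag{2.3}$$

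$$(d-1)Q'=-r^{d-1}wV+k(d-1)(d-2)r^{d-3}w\,, \tag{2.4}$$

$$2r^{d-2}\dot\psi+(d-1)r^{d-2}\dot\phi+(Q\psi)'=r^{d-1}wV_\phi\,, \tag{2.5}$$

$$r^{d-2}\big[(d-1)w\dot f+r\dot\phi(\dot\phi+wf\phi')\big]=0\,. \tag{2.6}$$

Given the first three, the Bianchi identity makes the left side of (2.6) independent of $r$, so it needs to be imposed only at infinity. Equation (2.3) gives $0<w\le1$.

We assume

$$|V|+|V_\phi|+|V_{\phi\phi}|+|V_\Lambda|\le Ce^{\gamma|\phi|},\qquad (d-1)\gamma^2<2d. \tag{2.7}$$

Since $\gamma|\psi|-\psi^2/2(d-1)\le(d-1)\gamma^2/2$, equation (2.3) implies for $r<r_1$ that

$$we^{\gamma|\phi|}\big|_r\le we^{\gamma|\phi|}\big|_{r_1}\,(r_1/r)^{(d-1)\gamma^2/2}. \tag{2.8}$$

Hence all integrals of the potential below converge at $r=0$, and $Q$ has a limit there.

The spacetime is the AdS vacuum for $v\le0$. A smooth source $J(v)$ for the dual operator varies during $0<v<\tau$ and equals a constant $J_f$ afterwards. We work at boundary times $t>\tau$, where the divergences of [8] are absent, in one of two cases.

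**(a)** $J_f=0$, so that $\phi,\psi,\dot\phi=O(r^{-\Delta})$. The energy is defined by $Q=r^d+kr^{d-2}-M/(d-1)+o(1)$.

**(b)** $d=3$, $k=0$, both $V$ and $V_\Lambda$ are of the form $-6-\phi^2+O(\phi^4)$, and $J_f$ is arbitrary. Then

$$\phi=\frac{J}{r}+\frac{\phi_2}{r^2}+\cdots,\quad w=1-\frac{J^2}{8r^2}-\frac{J\phi_2}{3r^3}+O(r^{-4}),\quad f=r^2+\frac{J^2}{4}+\frac{J\phi_2-M}{2r}+\cdots. \tag{2.9}$$

The WDW patch has a future null boundary $\mathcal N_+$ at $v=t$ and a past null boundary $\mathcal N_-$. Near $\mathcal N_-$ we use outgoing coordinates $(u,r)$ and mark the corresponding quantities with a tilde. They obey (2.3)–(2.5) with $\partial_v\to-\partial_u$.

We assume that the solution is smooth near $\mathcal N_\pm$ for $r>0$. We also assume that $\mathcal N_-$ ends on the Poincaré horizon of the vacuum or at a regular center, and that $\mathcal N_+$ ends at a regular center or on a spacelike singularity, where $f<0$. Thus

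$$\tilde Q(t,0)=0,\qquad M_s(t)\equiv-(d-1)Q(t,0)\ge0. \tag{2.10}$$

For a Schwarzschild black hole $M_s=M$. For the quenches of section 4, these assumptions are proved in the appendices.

**Action principle**

We use the action of [13] with its null counterterm, as in [1,7]. The null normals are $dv$ and $du$, which are affinely parameterized. The action is then the sum of the bulk term, the Gibbons-Hawking (GH) term on a surface $r=r_0$ that regulates the singularity, the joint terms and the counterterm.

We anchor the patch at $v=t$ on a large radius $r=r_c$ and normalize $u=v$ along that surface. Then $\tilde w=w$, $\tilde Q=Q$ and $\tilde Q'=Q'$ at the anchor. In both cases (a) and (b), this normalization differs from $\tilde w(\infty)=1$ by a factor $1+o(r_c^{-d})$, which drops out as $r_c\to\infty$.

## 3 Complexity following a smooth quench

### 3.1 Bulk, surface and joint terms

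Advancing $t$ adds a strip along $\mathcal N_+$ and removes one along $\mathcal N_-$. For any scalar $Y$,

$$\frac{1}{16\pi G}\frac{d}{dt}\int_{\rm WDW}\sqrt{-g}\,Y=\int_{\mathcal N_+}r^{d-1}wY\,dr-\int_{\mathcal N_-}r^{d-1}\tilde wY\,dr. \tag{3.1}$$

The bulk action has $Y=\mathcal L=2V/(d-1)$ on shell.

On $r=r_0$ the future unit normal is $n=(w^{-1}\partial_v+f\partial_r)/\sqrt{-f}$, and the induced volume element is $w\sqrt{-f}\,r^{d-1}$. The GH term is $-2\int\nabla\cdot n$, which gives

$$\begin{aligned}\dot S_{\rm GH}&=\Big[r^{d-1}\partial_v\log|f|-rQ\Big(\frac{h'}{h}+\frac{2(d-1)}{r}\Big)\Big]_{r_0}\\&=\Big[r^{d-1}\partial_v\log|f|-rQ'-d\,Q-\frac{Q\psi^2}{2(d-1)}\Big]_{r_0}.\end{aligned} \tag{3.2}$$

The second line uses $h=wQ/r^{d-2}$ and (2.3). The two joints that move with $t$ contribute

$$S_{\rm joint}=-2r_0^{d-1}\log\big(w\sqrt{-f}\,\big)\big|_{r_0}+2r_c^{d-1}\log h\big|_{r_c}. \tag{3.3}$$

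### 3.2 Counterterm on the null boundaries

The expansion of $\mathcal N_+$ has magnitude $(d-1)/wr$, so its counterterm is

$$S^+_{\rm ct}=2\int_{r_0}^{r_c}(r^{d-1})'\,\log\frac{(d-1)\ell_{\rm ct}}{wr}\,dr.$$

Integrating by parts and using (2.3), we find

$$\dot S^+_{\rm ct}=-2\big[r^{d-1}\partial_v\log w\big]_{r_0}^{r_c}+\frac1{d-1}\int_{r_0}^{r_c}\partial_v(r^{d-2}\psi^2)\,dr. \tag{3.4}$$

The same formula holds on $\mathcal N_-$, with $\partial_u$ and with lower limit zero.

To evaluate the last integral, multiply (2.5) by $\psi$ and write $\psi(Q\psi)'=\frac12(Q\psi^2)'+\frac12Q'\psi^2$. By (2.3) and (2.4),

$$\tfrac12Q'\psi^2=-r^dVw'+k(d-1)(d-2)r^{d-2}w'.$$

Therefore

$$\partial_v(r^{d-2}\psi^2)=-(d-1)r^{d-1}\phi'\dot\phi-\tfrac12(Q\psi^2)'+r^d(wV)'-k(d-1)(d-2)r^{d-2}w'.$$

Using (2.4) once more, this becomes

$$\frac{\partial_v(r^{d-2}\psi^2)+2r^{d-1}wV}{d-1}=-r^{d-1}\phi'\dot\phi+\Xi',\qquad \Xi=(d-2)Q-rQ'-\frac{Q\psi^2}{2(d-1)}. \tag{3.5}$$

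The left side is exactly the sum of the counterterm and bulk integrands on $\mathcal N_+$. On $\mathcal N_-$ the corresponding sum is $-r^{d-1}\phi'\partial_u\phi-\tilde\Xi'$.

### 3.3 The growth rates

Define

$$\Phi_+=\int_{\mathcal N_+}r^{d-1}\phi'\,\partial_v\phi\,dr,\qquad \Phi_-=\int_{\mathcal N_-}r^{d-1}\phi'\,\partial_u\phi\,dr, \tag{3.6}$$

where the radial derivative is taken along each boundary.

We now add (3.1)–(3.4). At $r_0$ the logarithmic terms cancel, and the rest of (3.2) combines with $-\Xi(r_0)$ to give $-2(d-1)Q(t,r_0)$. At the end of $\mathcal N_-$ we have $\tilde\Xi=0$. At $r_c$ there remains

$$2r^{d-1}\partial_v\log f+\frac{Q(\tilde\psi^2-\psi^2)}{2(d-1)},\qquad \tilde\psi=\psi+\frac{2r\dot\phi}{wf}. \tag{3.7}$$

This is $O(r_c^{d-1-2\Delta})$ in case (a) and $O(r_c^{-1})$ in case (b), so it vanishes in the limit. We obtain

$$\boxed{\;\pi\dot{\mathcal C}_A=2M_s-\Phi_+-\Phi_-\;} \tag{3.8}$$

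This law holds at every finite $r_0$, if $M_s$ is evaluated at $r_0$ and $\Phi_+$ is cut off there. It holds at $r_0=0$ whenever $\Phi_+$ converges. If $\mathcal N_+$ ends at a regular center, the terms at $r_0$ are absent and $M_s=0$. Integrals of the type (3.6) appeared in perturbation theory in [9].

For the other two proposals, (3.1) gives

$$\pi\dot{\mathcal C}_{V2}=d(d-1)\int_0^\infty r^{d-1}(w-\tilde w)\,dr,\qquad \pi\dot{\mathcal C}_{A2}=\int_0^\infty r^{d-1}\big(\tilde wV_\Lambda|_{\mathcal N_-}-wV_\Lambda|_{\mathcal N_+}\big)dr. \tag{3.9}$$

When $k=0$ and $V_\Lambda=V$, equation (2.4) reduces the second formula to

$$\pi\dot{\mathcal C}_{A2}=M_s. \tag{3.10}$$

As a check, take a narrow ingoing pulse at $r=r_s$ that forms a planar Schwarzschild black hole of radius $r_h$. Then $M_s=M$ and $\Phi_+=0$. Inside the pulse $\partial_u\phi=\frac12\tilde wf\phi'$ and $\tilde Q$ is constant, so $\Phi_-=(d-1)\tilde Q\int d\log\tilde w$. With $p=(r_h/r_s)^d$, this gives $\pi\dot{\mathcal C}_A=M[2+p^{-1}(1-p)\log(1-p)]$, which is the Vaidya result [6,7].

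### 3.4 Bounds at all times

We now restrict to case (a). On $\mathcal N_+$ define

$$D_+=d(d-1)\int_0^\infty r^{d-1}(1-w)\,dr\ge0,\qquad H_+=D_++\int_0^\infty r^{d-1}wU\,dr,$$

and define $D_-$ and $H_-$ in the same way on $\mathcal N_-$. For CA-2 we take $V_\Lambda=V$, meaning that the cosmological constant is the only scale in the potential. Then (3.9) reads

$$\pi\dot{\mathcal C}_{V2}=D_--D_+\,,\qquad \pi\dot{\mathcal C}_{A2}=H_--H_+\,. \tag{3.11}$$

Integrating (2.4) along $\mathcal N_+$ gives

$$M-M_s=H_++k(d-1)(d-2)\int_0^\infty r^{d-3}(1-w)\,dr. \tag{3.12}$$

The same relation holds on $\mathcal N_-$ with $M_s$ replaced by zero. Hence $H_\pm\le M$.

For a tachyonic scalar $U$ is negative, so this does not yet bound $D_\pm$. Suppose that for some $0<\kappa<1$ there is a $C^1$ function $W=2(d-1)+O(\phi^2)$ with

$$-d(d-1)+\frac{U}{1-\kappa}\ \ge\ \tfrac12W_\phi^2-\frac{d}{4(d-1)}W^2\qquad\text{for all }\phi. \tag{3.13}$$

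At $\kappa=0$ this is the superpotential condition for positive energy [14]. Completing a square with the help of (2.3), we have

$$\Big(\frac{r^dwW^2}{4(d-1)}\Big)'=r^{d-1}w\Big[\tfrac12\Big(\frac{\psi W}{2(d-1)}+W_\phi\Big)^2-\tfrac12W_\phi^2+\frac{d\,W^2}{4(d-1)}\Big].$$

Dropping the square and using (3.13),

$$d(d-1)r^{d-1}(1-w)+\frac{r^{d-1}wU}{1-\kappa}\ \ge\ \Big((d-1)r^d-\frac{r^dwW^2}{4(d-1)}\Big)'.$$

The bracket on the right is $O(r^{d-2\Delta})$ at infinity and is at most $(d-1)r^d$ near $r=0$. The integral of the left side is therefore nonnegative. This says that $H_\pm\ge\kappa D_\pm$, and so

$$0\le\kappa D_\pm\le H_\pm\le M. \tag{3.14}$$

If $U\ge0$, then (3.14) holds directly with $\kappa=1$. Combining (3.11) and (3.14), we conclude that for every amplitude, every profile and every $t>\tau$,

$$\boxed{\;|\dot{\mathcal C}_{A2}|\le\frac{M}{\pi},\qquad |\dot{\mathcal C}_{V2}|\le\frac{M}{\pi\kappa}\;} \tag{3.15}$$

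For $k=0$, equation (3.10) also gives $\dot{\mathcal C}_{A2}\ge0$.

We give two examples of (3.13). First let $U\ge\frac12m^2\phi^2$ with $-d^2/4<m^2<0$. The choice $W=2(d-1)+d\phi^2/4$ makes the right side of (3.13) at most $-d(d-1)-d^2\phi^2/8$. The inequality then holds with

$$\kappa=1+\frac{4m^2}{d^2}=\Big(\frac{2\Delta}{d}-1\Big)^2. \tag{3.16}$$

For these potentials CV-2 obeys the Lloyd bound whenever $\Delta\ge\frac d2(1+1/\sqrt2)$.

Second, take $d=3$ and

$$V=-2(\cosh\phi+2), \tag{3.17}$$

which is the first potential of [1] at $\alpha=0$. With $\kappa=1/9$ and $W=6\cosh(\phi/2)-2$, the left side of (3.13) exceeds the right side by $\frac92(\cosh(\phi/2)-1)^2$. Thus $\pi|\dot{\mathcal C}_{V2}|\le9M$.

## 4 Complexity at early times

### 4.1 The fast quench limit

We turn to case (b) and set $J=\epsilon j(v)$, with $j$ a fixed nonzero profile. By the planar scaling symmetry, sending $\epsilon\to0$ at fixed $t$ is the same as sending $\tau\to0$ at fixed amplitude and fixed $t/\tau$. This is the regime that the early time expansion of a thin shell is meant to describe.

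Weak and fast quenches were studied near the boundary and the horizon in [15]. The action needs more, because $\mathcal N_+$ reaches radii $r\sim\epsilon$, where $\phi$ is of order one. We therefore introduce

$$\zeta=\frac\epsilon r,\quad \phi=\zeta\chi,\quad \xi=\partial_\zeta\chi,\quad Q=\frac{\epsilon^2B}{\zeta^3},\quad B=\epsilon w\big(1+\tfrac14\phi^2\big)-\zeta^3\mu, \tag{4.1}$$

where the last equation defines $\mu(v,\zeta)$. Write

$$V=-6-\phi^2+\phi^4\,\mathcal U(\phi),\qquad \phi\big(1+\tfrac14\phi^2\big)+\tfrac12\phi V-V_\phi=\phi^3q(\phi).$$

Both $\mathcal U$ and $q$ are smooth. Equations (2.3)–(2.6) become

$$\begin{aligned}
\partial_\zeta\log w&=-\tfrac14\zeta(\chi+\zeta\xi)^2,\\
\partial_\zeta\mu&=-\epsilon w\big[\tfrac14\xi^2+\tfrac1{16}\chi^2(\chi+\zeta\xi)^2+\tfrac12\chi^4\,\mathcal U\big],\\
2\dot\xi-\partial_\zeta(B\xi)&=-\zeta\mu\chi+\epsilon w\chi^3q,\\
\dot\mu(v,0)&=\tfrac12\,\dot j\,\big(\dot j-\epsilon\,\xi(v,0)\big).
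\end{aligned} \tag{4.2}$$

The boundary conditions are $\chi(v,0)=j$ and $w(v,0)=1$, and the energy is $M=2\epsilon^2\mu(v,0)$.

This system is regular at $\epsilon=0$. There $\mu=\mu_0(v)=\frac12\int_0^v\dot j^2$, and the scalar equation is linear:

$$2\dot\xi+\mu_0\big[\partial_\zeta(\zeta^3\xi)+\zeta\chi\big]=0. \tag{4.3}$$

It is a form of the Euler-Poisson-Darboux equation that governs colliding plane waves [16]. Let $F(y)={}_2F_1(\frac12,\frac12;1;-y)$, which satisfies

$$y(1+y)F''+(1+2y)F'+\tfrac14F=0,\qquad F\simeq\frac{\log16y}{\pi\sqrt y}\quad(y\to\infty). \tag{4.4}$$

Substitution shows that the solution of (4.3) with vacuum initial data is

$$\chi_0(v,\zeta)=\int_0^v\dot j(v')\,F\Big(\zeta^2\int_{v'}^v\mu_0\Big)dv'. \tag{4.5}$$

Appendix A shows that on any bounded range of $(v,\zeta)$, the exact solution exists for small $\epsilon$ and differs from this one by $O(\epsilon)$, together with any fixed number of derivatives. Appendix B continues it to the singularity. In particular $\xi(v,0)=O(\epsilon)$, because $\chi_0$ is even in $\zeta$.

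### 4.2 The growth rates

The results involve the following functionals of the source:

$$E(v)=\int_0^v\dot J^2,\qquad E=E(\tau),\qquad \theta(v)=\frac1E\int_v^tE(v')\,dv',\qquad \mathcal I=\int_{-\infty}^t\frac{J(v)^2-J_f^2}{(t-v)^2}\,dv. \tag{4.6}$$

Note that $t-\tau\le\theta(v)\le t-v$ for $0\le v\le\tau$. From (4.2), $M=E+O(\epsilon^3)$.

***The singularity***

At $r=\epsilon$ we have $Q=-E/2+O(\epsilon^3)$. By (2.4) and (2.8), $Q$ changes by $O(\epsilon^3)$ between $r=\epsilon$ and $r=0$. Hence $M_s=M+O(\epsilon^3)$.

The difference $V_\Lambda-V$ is $O(\epsilon^4/r^4)$ for $r\ge\epsilon$ and is controlled by (2.8) for $r\le\epsilon$. It contributes $O(\epsilon^3)$ to (3.9). Thus (3.10) gives $\pi\dot{\mathcal C}_{A2}=M+O(\epsilon^3)$.

***The past boundary***

Let $z=1/r$. Along $\mathcal N_-$ we have $dv/dz=-2\epsilon/B=-2+O(\epsilon^2)$ for bounded $z$. So $\mathcal N_-$ enters the vacuum near $z=t/2$, and on it

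$$\phi=z\big[J(t-2z)+O(\epsilon^2z)\big],$$

with the same estimate for the $t$ derivative. To order $\epsilon^2$,

$$\Phi_-=-\int_0^\infty\frac{(J-2z\dot J)\dot J}{z}\,dz=E-\int_0^\tau\frac{J\dot J}{t-v}\,dv=E+\tfrac12\mathcal I. \tag{4.7}$$

***The spacetime volume***

By (3.9), $\pi\dot{\mathcal C}_{V2}=6\int_0^\infty(w-\tilde w)z^{-4}dz$. To order $\epsilon^2$,

$$w=1-\tfrac18J_f^2z^2,\qquad \tilde w=1-\tfrac14\int_0^zz\,\big[\partial_z\big(zJ(t-2z)\big)\big]^2dz.$$

The errors in these expressions are as follows.

- For $z\le t$, the error in $w-\tilde w$ is $O(\epsilon^3)$ with four derivatives. By (2.9) it vanishes to fourth order at $z=0$, so it is $O(\epsilon^3z^4)$.
- For $z\ge t$, the error in $\tilde w$ is a constant of order $\epsilon^3$.
- For $t\le z\le1/\epsilon$, the error in $w$ is $O(\epsilon\zeta^3+\zeta^4)$.
- For $z\ge1/\epsilon$, the error in $w$ is $O(\zeta^2)$, since $0<w\le1$.

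Each contributes $O(\epsilon^3)$ to the integral. Two integrations by parts then give

$$\pi\dot{\mathcal C}_{V2}=\frac12\int_0^\infty\frac{(J+z\partial_zJ)^2-J_f^2}{z^2}\,dz+O(\epsilon^3)=E+2\mathcal I+O(\epsilon^3).$$

***The future boundary***

Put $x=\zeta^{-2}$ and $P=x\partial_x\phi$, so that $\Phi_+=\epsilon^2\int_0^\infty P\dot\phi\,dx$. On $x\ge x_1$ the integral equals

$$-\int_0^{x_1^{-1/2}}(\chi+\zeta\xi)\,\frac{\dot\chi}{\zeta}\,d\zeta.$$

The integrand is smooth because $\dot\chi(t,0)=0$, so this part converges to its value at $\epsilon=0$. By appendix B, the part $x<x_1$ is $O(x_1|\log x_1|)$ uniformly in $\epsilon$. We may therefore evaluate the whole integral on (4.5), with an error $o(1)$.

Let $\mu_*=\mu_0(\tau)$ and $X=P-x\dot\phi/\mu_*$. For $t>\tau$, equation (4.3) is equivalent to $\dot\phi=-2\mu_*\partial_xX$, and $X$ vanishes at $x=\infty$. Hence

$$\int_0^\infty P\dot\phi\,dx=\mu_*X(0)^2+\frac1{\mu_*}\int_0^\infty x\dot\phi^2\,dx.$$

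From (4.4) and (4.5),

$$X(0)=-\frac1\pi\int_0^\tau\frac{\dot j\,dv}{\sqrt{\mu_*\theta}},\qquad \dot\phi=\frac{\mu_*}{x^{3/2}}\int_0^\tau\dot j\,F'\Big(\frac{\mu_*\theta}{x}\Big)dv.$$

It follows that $\Phi_+=\mathcal B+o(\epsilon^2)$, where

$$\mathcal B=\frac1{\pi^2}\Big(\int_0^\tau\frac{\dot J\,dv}{\sqrt\theta}\Big)^2+\int_0^\infty dy\,\Big(\int_0^\tau\dot J\,F'(y\theta)\,dv\Big)^2\ \ge0. \tag{4.8}$$

Collecting these results, for any smooth profile and any fixed $t>\tau$,

$$\boxed{\;\begin{aligned}
\text{CA}:&\quad \pi\dot{\mathcal C}_A=M-\tfrac12\mathcal I-\mathcal B+o(\epsilon^2),\\
\text{CA-2}:&\quad \pi\dot{\mathcal C}_{A2}=M+O(\epsilon^3),\\
\text{CV-2}:&\quad \pi\dot{\mathcal C}_{V2}=M+2\mathcal I+O(\epsilon^3).
\end{aligned}\;} \tag{4.9}$$

The terms $M$, $\mathcal I$ and $\mathcal B$ are of order $\epsilon^2$. None of the self-couplings of the scalar enters at this order.

### 4.3 Example 1: switching on the source

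Take $J_f\ne0$, which plays the role of the scalar charge $\phi_1$ in [1]. We expand the leading terms of (4.9) for $t\gg\tau$. Then $\theta=t+O(\tau)$ and $\mathcal I\simeq-J_f^2/t$.

We also need $\int_0^\infty F'^2dy$. With $\varphi=yF'+F/2$, equation (4.4) gives

$$(1+y)\varphi'=\tfrac12(F'-\varphi),\qquad y(\varphi+F')'=-\tfrac12\varphi-F'.$$

These imply

$$F'^2=-\big[(1+y)\varphi^2+y(\varphi+F')^2\big]'.$$

The bracket equals $1/4$ at $y=0$ and tends to $2/\pi^2$ at infinity. Hence $\int_0^\infty F'^2dy=\frac14-\frac2{\pi^2}$, and $\mathcal B\simeq(\frac14-\frac1{\pi^2})J_f^2/t$. Up to terms of order $M\tau^2/t^2$,

$$\pi\dot{\mathcal C}_A=M+\Big(\frac14+\frac1{\pi^2}\Big)\frac{J_f^2}{t},\qquad \pi\dot{\mathcal C}_{A2}=M,\qquad \pi\dot{\mathcal C}_{V2}=M-\frac{2J_f^2}{t}. \tag{4.10}$$

In the same normalization, the $1/t$ terms of [1] are $+J_f^2/2t$, zero and $-2J_f^2/t$. The comparison shows two differences.

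First, the CA coefficient is changed. The thin-shell value is exactly the contribution $-\mathcal I/2$ of the past boundary. That model sets $\Phi_+=0$, because the geometry behind its shell is static. The true interior still evolves near the singularity, and it contributes at the same order.

Second, the logarithms do not dominate. The Cauchy-Schwarz inequality gives $J_f^2\le\tau E$, so the $1/t$ terms in (4.10) are smaller than $M$ by a factor of order $\tau/t$ or less. More precisely,

$$\mathcal I\ge-\frac{J_f^2}{t-\tau}\ge-\frac{E\tau}{t-\tau},$$

so for small $\epsilon$ the CV-2 complexity is increasing at any fixed $t>3\tau$.

The thin-shell model instead keeps $M$ finite while the scalar jumps. By (2.9), its $f$ then increases by $J_f^2/4$ across the shell at large $r$. The junction condition [17] assigns such a shell a negative surface energy density.

### 4.4 Example 2: a pulse

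Now take $J_f=0$, so that (3.15) applies as well. Here $\mathcal I>0$, and (4.9) gives $\dot{\mathcal C}_A<\dot{\mathcal C}_{A2}<\dot{\mathcal C}_{V2}$ for small $\epsilon$. This is the reverse of the ordering in (4.10).

To find the extreme values, fix $t=1$ and a nonzero smooth function $\beta\ge0$ supported in $(-2,-1)$. For large $L$, choose

$$J=\epsilon\,\sqrt{\frac{t-v}{L}}\;\beta(\alpha),\qquad \alpha=\frac{\log(t-v)}{L}. \tag{4.11}$$

This is a smooth pulse that ends before time $t$. Changing variables to $\alpha$,

$$E=\epsilon^2\int\Big(\frac{\beta^2}4+\frac{\beta'^2}{L^2}\Big)d\alpha,\qquad \mathcal I=\epsilon^2\int\beta^2\,d\alpha.$$

Thus $\mathcal I/E\to4$ as $L\to\infty$. For the first term of (4.8), we integrate by parts and use $\theta\le t-v$:

$$\Big|\int\frac{\dot J\,dv}{\sqrt\theta}\Big|=\frac12\int\frac{E(v)}{E}\,\frac{J\,dv}{\theta^{3/2}}\ \ge\ \frac{\epsilon\sqrt L}{2}\int\frac{E(v)}{E}\,\beta\,d\alpha.$$

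As $L\to\infty$, $E(v)/E$ tends to $\int_\alpha^\infty\beta^2/\int\beta^2$, so the last integral has a positive limit. Hence $\mathcal B/E\ge cL$ for some $c>0$.

Sending $\epsilon\to0$ and then $L\to\infty$, we obtain on one family of smooth solutions

$$\boxed{\;\frac{\pi\dot{\mathcal C}_{A2}}{M}\to1,\qquad \frac{\pi\dot{\mathcal C}_{V2}}{M}\to9,\qquad \frac{\pi\dot{\mathcal C}_A}{M}\to-\infty\;} \tag{4.12}$$

Both the potential (3.17) and $V=-6-\phi^2$ belong to case (b) and have $\kappa=1/9$. For these theories, both upper bounds in (3.15) are therefore optimal. The supremum of the CV-2 rate is $9/2$ times the Lloyd value, and no bound of the form $|\dot{\mathcal C}_A|\le CM$ exists.

A divergent negative CA rate is known for eternal black holes at the instant when the patch leaves the past singularity [18]. Here it arises from a smooth pulse acting on the vacuum, with no past singularity.

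## 5 Discussions

We computed the growth of the CA, CA-2 and CV-2 complexities after a smooth global quench. The exact laws (3.8) and (3.9) replace the thin-shell formulas of [1] for the thermal quench.

After a fast quench, all three proposals grow at the same leading rate $M/\pi$ for $t\gg\tau$, so the logarithms of [1] distinguish them only at subleading order. A stronger distinction is the range of rates available at a given energy. For planar pulses with the potential (3.17), the CA-2 rate lies between $0$ and $M/\pi$, the CV-2 rate has supremum $9M/\pi$, and the CA rate can be arbitrarily negative.

Several questions remain open.

- The results of section 3 assume the regularity stated in section 2. We proved that regularity only for fast quenches in case (b).
- We showed that the upper bounds are optimal for $d=3$ and $\Delta=2$. We do not know whether (3.16) is optimal for other values, or whether $\dot{\mathcal C}_A/M$ is bounded above for quenches from the vacuum.
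- Equation (4.9) is a limit at fixed $t/\tau$. We have not made it uniform up to the thermal time scale.
- We did not treat two-sided black holes. Since (3.5) is local on each null boundary, it may also allow the switchback effect to be studied without shells.

## Appendix A. The solution away from the singularity

Fix $T,Z>0$ and consider the region

$$0\le v\le T,\qquad 0\le\zeta\le Z+T-v.$$

The third equation in (4.2) transports $\xi$ along $d\zeta/dv=-B/2$. At $\zeta=0$ this velocity is $-\epsilon/2$. On the other edge it is close to $\zeta^3\mu_0/2\ge0$ as long as the solution is close to (4.5), while the edge itself moves with velocity $-1$. So no characteristic enters through either edge, and every characteristic can be traced back to $v=0$, where $\xi=0$.

At each $v$, the fields $\chi,w,\mu,B$ are obtained from $\xi$ and $\mu(v,0)$ by integrating in $\zeta$. They have one more $\zeta$ derivative than $\xi$. Iteration along the characteristics therefore gives a unique local solution, which continues while the $C^N$ norms of $\xi$ remain bounded.

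For $N\ge1$, let

$$\delta_N(v)=\|\xi-\partial_\zeta\chi_0\|_{C^N}+|\mu(v,0)-\mu_0(v)|,$$

with the norm taken in $\zeta$. While $\delta_N$ is small, the differences of $\chi,w,\mu,B$ from their $\epsilon=0$ values are $O(\delta_N+\epsilon)$ in $C^{N+1}$.

Subtract (4.3) from the third equation of (4.2) and apply up to $N$ derivatives in $\zeta$. Each derivative of $\xi-\partial_\zeta\chi_0$ then obeys a transport equation with velocity $-B/2$ and a source of size $O(\delta_N+\epsilon)$. The only term with $N+1$ derivatives of $\xi$ outside the transport operator acts on the smooth function $\chi_0$. Together with the last equation of (4.2), this gives

$$\delta_N(v)\le C\int_0^v(\delta_N+\epsilon)\,dv'.$$

By Gronwall's inequality $\delta_N\le C'\epsilon$. For small $\epsilon$ the solution thus exists on the whole region. The estimates for $v$ derivatives follow from the equations.

## Appendix B. The solution near the singularity

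Fix $\tau<t_0<t_1<t_2$ and set $x_0=\mu_*(t_1-t_0)/2$. Define

$$x=\frac{r^2}{\epsilon^2},\quad s=\log\frac{x_0}{x},\quad g=-\frac{Q}{\epsilon^2},\quad P=x\partial_x\phi,\quad X=P-\frac{x\dot\phi}{g},\quad \lambda=\frac{\epsilon x^{3/2}w}{4g}.$$

Equations (2.3)–(2.5) become

$$\partial_s\phi=-P,\qquad \partial_s\log w=-\tfrac12P^2,\qquad \partial_s\log g=-\lambda V, \tag{B.1}$$

$$\begin{aligned}
\Big(\partial_s+\frac xg\,\partial_v\Big)P&=\tfrac12(X-P)+\lambda(V_\phi+PV),\\
\partial_sX&=\tfrac12(P-X)+\lambda(V_\phi+XV).
\end{aligned} \tag{B.2}$$

Appendix A supplies uniformly smooth data on $x=x_0$ for $t_0\le v\le t_2$, with $g=\mu_*+O(\epsilon)$ and $\dot g=O(\epsilon)$. We evolve in $s$ on the region

$$0<x\le x_0,\qquad t_0+\frac{2(x_0-x)}{\mu_*}\le v\le t_2,$$

which contains the full rays $t_1\le v\le t_2$ below $x_0$. While $g\ge\mu_*/2$, both families of characteristics can be traced back to the data within this region. Constants below are independent of $\epsilon$ and $s$.

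Under this condition on $g$, equation (2.8) gives

$$\lambda\big(|V|+|V_\phi|+|V_{\phi\phi}|\big)\le C\epsilon\,e^{-cs},\qquad c=\tfrac12(3-\gamma^2)>0. \tag{B.3}$$

Then (B.1) gives $g=\mu_*+O(\epsilon)$, so the condition persists.

Next consider any pair of functions solving (B.2) with the $\lambda$ terms replaced by sources bounded by $\rho(s)$. Let $n(s)$ be the larger of their suprema over $v$. Integration along the characteristics gives

$$e^{s/2}n(s)\le n(0)+\int_0^se^{s'/2}\big(\tfrac12n+\rho\big)ds',$$

and Gronwall's inequality yields

$$n(s)\le n(0)+\int_0^s\rho\,ds'. \tag{B.4}$$

For $(P,X)$ itself, $\rho\le C\epsilon e^{-cs}(1+n)$ by (B.3). Hence $P$ and $X$ are bounded.

Now differentiate (B.2) with respect to $v$. The pair $(\dot P,\dot X)$ solves the same system, with sources

$$\partial_v\big[\lambda(V_\phi+PV)\big]+\frac{x\dot g}{g^2}\dot P\qquad\text{and}\qquad\partial_v\big[\lambda(V_\phi+XV)\big].$$

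Let $n_1(s)$ be the norm of this pair, and suppose $n_1\le n_1(0)+1$. The first two equations of (B.1) give $|\dot\phi|+|\dot w/w|\le C(1+s)$. The third gives

$$\partial_s\frac{\dot g}{g}=-\lambda\Big[V\Big(\frac{\dot w}{w}-\frac{\dot g}{g}\Big)+V_\phi\dot\phi\Big],$$

so $\dot g=O(\epsilon)$ by (B.3). The sources are therefore bounded by $C\epsilon(1+s)e^{-\min(c,1)s}$. By (B.4), $n_1\le n_1(0)+C\epsilon$, and the supposition persists for small $\epsilon$.

These $C^1$ bounds continue the solution to all $s$, that is, to $r=0$. We have $Q<0$ throughout, so the singularity is spacelike. Finally, $|P|\le C$ and $|\dot\phi|\le C(1+s)$ give

$$\int_0^{x_1}|P\dot\phi|\,dx\le Cx_1\Big(1+\log\frac{x_0}{x_1}\Big),$$

uniformly in $\epsilon$ and in $t\in[t_1,t_2]$. This proves the convergence of $\Phi_+$ and the estimate used in section 4.2.
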